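\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\ft}{\mathfrak{t}}

\numberwithin{equation}{section}
\newtheorem{THM}{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title{\textsc{Polar Torus Actions in Dimension Five}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Polar coordinates describe a point of the plane by a radius, which names its orbit under rotations, and an angle. Polar actions extend this picture to Riemannian manifolds. An isometric action of a compact connected Lie group is \textit{polar} if some connected complete immersed submanifold $\Sigma$, called a \textit{section}, meets all the orbits and is perpendicular to them at each of its points.

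Grove and Ziller \cite{GZ} showed that a polar action on a simply-connected manifold can be recovered from its orbit space and isotropy groups. On this basis Gozzi \cite{Go} classified the closed simply-connected polar manifolds of dimension at most five. The central case is that of a $2$-torus acting on a $5$-manifold. We give a more elementary proof of his main theorem, which describes these actions, and of its companion on the diffeomorphism types. His results on non-abelian groups and on curvature are not revisited.

\smallskip
\noindent\textbf{Main Example.}
Let $\T=\ft/\Lambda$ be a $2$-torus, and regard elements of $\Lambda$ as homomorphisms $\U(1)\to\T$. Every basis $(a,b)$ of $\Lambda$ gives the following actions.
\begin{enumerate}
\item On $\Sph^4\times\Sph^1\subset(\CC\times\RR^3)\times\CC$, the circles $a$ and $b$ rotate the first and the second complex coordinate, respectively.
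\item On $\Sph^5\subset\CC^2\times\RR^2$ they do the same.
\item Let $\U(1)^3$ rotate the coordinates $z_1,z_2,z_3$ of $\Sph^3\times\Sph^3\subset\CC^2\times\CC^2$. For $k\in\ZZ$, the homomorphism $(a,\,a+kb,\,b)\colon\U(1)^3\to\T$ is onto, and its kernel $L=\{(\theta,\theta^{-1},\theta^k)\}$ acts freely. Thus $\T$ acts on
\[\Sph^3\times_k\Sph^2:=(\Sph^3\times\Sph^3)/L.\]
\end{enumerate}

\begin{THM}[Gozzi]\label{thm1}
Let $\T^2$ act effectively and polarly on a closed simply-connected $5$-manifold $M$. Then, up to equivariant diffeomorphism, $M$ is built from the linear actions on $\Sph^4\times\Sph^1$ and $\Sph^5$ and the actions on $\Sph^3\times_k\Sph^2$ above, by connected sums at fixed points and surgeries along regular orbits.
\end{THM}

Write $\Sph^3\tilde\times\Sph^2$ for the non-trivial $\Sph^3$-bundle over $\Sph^2$.

\begin{THM}[Gozzi]\label{thm2}
If a torus of any rank has a non-trivial polar action on a closed simply-connected $5$-manifold $M$, then $M$ is diffeomorphic to $\Sph^5$ or to a connected sum of copies of $\Sph^3\times\Sph^2$ and $\Sph^3\tilde\times\Sph^2$.
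\end{THM}

A connected abelian Lie group acting properly on a closed manifold is a torus, so this covers the abelian groups considered in \cite{Go}.

The original proof of Theorem~\ref{thm1} rests on the theory of Coxeter polar actions, on a rigidity lemma for their slice representations, and on the reconstruction theorem of \cite{GZ}. The latter uses Dadok's classification of polar representations \cite{Dad} and Mendes' extension theorem for metrics \cite{Me}. We replace all of this by one observation: \emph{orthogonal projection onto the orbits is a closed $\ft$-valued $1$-form whose periods lie in $\Lambda$.} Its integral is a global angle with values in $\T$. This one map excludes exceptional orbits, trivializes the regular part, and lifts diffeomorphisms of orbit spaces by an explicit formula.

Theorem~\ref{thm2} is proved in \cite{Go} one rank at a time: by a Mayer--Vietoris computation for circles, by an induction over the surgeries of Theorem~\ref{thm1} for $\T^2$, and by Oh's classification \cite{Oh} for $\T^3$. Here one exact sequence handles all ranks, and Theorem~\ref{thm1} is not needed.

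About polar actions we assume only that sections are totally geodesic, of dimension equal to the cohomogeneity. Two deep results of manifold topology remain, and the original proofs need them as well. One is the Poincar\'e conjecture, which Theorem~\ref{thm1} in fact implies (Remark~\ref{poincare}). The other is the Barden--Smale classification, used only for Theorem~\ref{thm2}.

Several ingredients come from earlier work, although we prove them here. The examples, the labelled trees and the induction on leaves in Section~\ref{sec3} are Gozzi's. The absence of exceptional orbits is a special case of a theorem of Alexandrino and T\"oben \cite{AT}, and Lytchak \cite{Ly} studies it through the fundamental group of the regular part. Caramello and T\"oben \cite{CT} characterize polar torus actions by flat connections, and patch polar metrics as in Lemma~\ref{converse}. Lemma~\ref{lift} belongs to the smooth classification of locally standard actions \cite{Dav,Wi,KK}, and the formula in its proof is the one used by Wiemeler \cite{Wi}; the angle supplies the regular cross-section that he constructs face by face. A computation close to Proposition~\ref{H2}, for half-dimensional tori and facets with trivial first homology, appears in \cite[\S2]{KMZ}.

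\smallskip
Section~\ref{sec1} constructs the angle and describes the surgeries, and Section~\ref{sec2} treats the Main Example. Theorems~\ref{thm1} and~\ref{thm2} are proved in Sections~\ref{sec3} and~\ref{sec4}.

\section{Preliminaries on polar torus actions}\label{sec1}

Let $\T=\ft/\Lambda$ be a torus of rank $r\geq1$ acting effectively on a closed connected $n$-manifold $M$, with orbit map $\pi\colon M\to Q$. The principal isotropy group is trivial, since $\T$ is abelian. Denote by $X^*$ the action field of $X\in\ft$, and by $M_\ell$ the set of points whose isotropy group has dimension $\ell$. Differentials of maps to $\T$ are regarded as $\ft$-valued $1$-forms.

Given an embedding $\U(1)^\ell\subset\T$ and an open ball $B$ about the origin of $\CC^\ell\times\RR^\nu$, on which $\U(1)^\ell$ acts by rotating the complex coordinates, we call $\T\times_{\U(1)^\ell}B$ a \textit{standard tube}. Where no $z_j$ vanishes, put
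\[\arg[t,z,y]=t\cdot\Big(\frac{z_1}{|z_1|},\dots,\frac{z_\ell}{|z_\ell|}\Big)\in\T .\]
This map is unchanged if we permute or conjugate the $z_j$ and adjust the embedding of $\U(1)^\ell$ accordingly.

\begin{defn}
An \textit{angle} on $M$ is a map $\varphi\colon M_0\to\T$ such that every orbit is the central orbit of a standard tube, equivariantly embedded as an open subset of $M$, in which $\varphi=\arg$. Such tubes are called \textit{adapted}.
\end{defn}

\begin{prop}\label{angle}
If the action is polar and $M$ is simply-connected, then $M$ has an angle.
\end{prop}

\begin{proof}
Sections are totally geodesic and have dimension $n-r$; see \cite[\S1]{GZ} or \cite{LS}.

\emph{The slice.} Fix $p\in M_\ell$, with isotropy group $K$ and identity component $K^0$, and translate a section $\Sigma$ so that it passes through $p$. The group $K$ fixes the orbit of $p$ pointwise, so it acts faithfully on the normal space $N$ at $p$. The tangent space $V$ of $\Sigma$ at $p$ has codimension $\ell$ in $N$. For $X$ in the Lie algebra of $K$, the field $X^*$ vanishes at $p$ and is perpendicular to $\Sigma$. Differentiating along $\Sigma$ gives
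\begin{equation}\label{isotropic}
\langle Xv,w\rangle=0\qquad\text{for all }v,w\in V .
\end{equation}
Thus $\dim XV\leq\ell$, and $X$ has rank at most $2\ell$ on $N$.

Write $N=\CC^\mu\times\RR^\nu$, where $K^0$ fixes $\RR^\nu$ and has a non-zero weight on each factor $\CC$. A generic $X$ has rank $2\mu$, so $\mu\leq\ell$. Since $K^0$ embeds in $\U(1)^\mu$, we get $\mu=\ell$ and $K^0=\U(1)^\ell$. Applied to the $j$-th circle, \eqref{isotropic} says that $V$ projects into a real line in the $j$-th factor $\CC$. Rotating the coordinates and counting dimensions, we obtain $V=\RR^\ell\times\RR^\nu$.

By the slice theorem, for a small ball $B\subset N$ the map
\[E\colon\T\times_{K^0}B\to M,\qquad E[t,x]=t\cdot\exp_p x,\]
is an equivariant finite covering of a neighborhood of the orbit, and an embedding if $K$ is connected. As $E^{-1}(M_\ell)=\{z=0\}$, each $M_\ell$ is a submanifold of codimension $2\ell$. In particular $M_0$ is open, dense and connected.

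\emph{The closed form.} Let $\omega$ be the invariant $\ft$-valued $1$-form on $M_0$ that satisfies $\omega(X^*)=X$ and vanishes on vectors perpendicular to the orbits. Then
\begin{equation}\label{omega}
E^*\omega=d\arg .
\end{equation}
Indeed, both sides are invariant and send $X^*$ to $X$. Both also vanish along the cross-section $\{\arg=1\}=\{[1,z,y]: \text{all } z_j>0\}$, which $E$ maps into $\Sigma$ because $\Sigma$ is totally geodesic. Hence $\omega$ is closed.

A loop in $M_0$ bounds a disc in $M$. In general position the disc misses $M_\ell$ for $\ell\geq2$ and crosses $M_1$ in finitely many points. So the loop is homologous in $M_0$ to a sum of meridians of $M_1$. By \eqref{omega}, the period of $\omega$ on a meridian lies in $\Lambda$. Therefore $\omega=d\varphi$ for some $\varphi\colon M_0\to\ft/\Lambda=\T$. Since $\omega(X^*)=X$, the map $\varphi$ is equivariant, and so $\T$ acts freely on $M_0$.

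\emph{The adapted tube.} An element $g\in K$ commutes with $\U(1)^\ell$, so it acts on $\CC^\ell$ as some $g_0\in\U(1)^\ell$. Then $g_0^{-1}g$ fixes the point $\exp_p((\epsilon,\dots,\epsilon),0)$ of $M_0$, and $g=g_0$. Thus $K$ is connected and $E$ is an embedding. By \eqref{omega} we have $\varphi\circ E=c\cdot\arg$ for a constant $c\in\T$, so $c^{-1}\cdot E$ is an adapted tube.
\end{proof}

For the rest of the section $M$ is any closed connected $\T$-manifold with an angle $\varphi$. An adapted tube gives coordinates $(s,y)$ on $Q$, with $s_j=|z_j|^2\geq0$. By Whitney's theorem, a smooth function of $(x_1,\dots,x_\ell,y)$ that is even in each $x_j$ is a smooth function of $(x_1^2,\dots,x_\ell^2,y)$; see \cite{Wh} and \cite[\S2]{Wi}. So a function is smooth in the coordinates $(s,y)$ exactly when its pull-back to $M$ is smooth. These charts therefore make $Q$ a manifold with corners. If $Q^\circ$ is its interior, we have an equivariant diffeomorphism
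\begin{equation}\label{product}
(\pi,\varphi)\colon M_0\xrightarrow{\ \cong\ }Q^\circ\times\T .
\end{equation}

The components $F$ of $\pi(M_1)$ are the \textit{facets} of $Q$. Over $F$ the isotropy group is a fixed circle, given by a primitive vector $a_F\in\Lambda$. We call $a_F$, taken up to sign, the \textit{label} of $F$. A meridian of $\pi^{-1}(F)$ is an orbit of this circle. Hence \eqref{product} and general position give
\begin{equation}\label{pi1}
\pi_1(M)\cong\pi_1(Q)\times\big(\Lambda/\langle a_F: F\text{ a facet}\rangle\big).
\end{equation}

\begin{lem}\label{lift}
If $M$ and $M'$ have angles, every label-preserving diffeomorphism $h\colon Q\to Q'$ lifts to an equivariant diffeomorphism $M\to M'$.
\end{lem}

\begin{proof}
Use \eqref{product} to define $H=h\times\mathrm{id}\colon M_0\to M'_0$. Take adapted tubes centered over $q\in Q$ and $h(q)$. As $h$ preserves labels, after permuting and conjugating coordinates both tubes use the same embedding $\U(1)^\ell\subset\T$. Near $q$, the $j$-th component of $h$ then vanishes exactly on $\{s_j=0\}$, and to first order. So
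\[h(s,y)=(s_1u_1,\dots,s_\ell u_\ell,\,w),\]
where $u_j>0$ and $w$ are smooth functions of $(s,y)$. Since $H$ covers $h$ and preserves $\arg$,
\[H[t,z,y]=\big[t,\ (z_1\sqrt{u_1},\dots,z_\ell\sqrt{u_\ell}),\ w\big].\]
This is smooth also where some $z_j$ vanish. The local extensions agree because $M_0$ is dense, and the same argument applies to $h^{-1}$.
\end{proof}

We turn to the surgeries. Suppose that $M$ and $M'$ contain adapted copies of the same standard tube. For small $\epsilon$, remove $\{[t,x]:|x|\leq\epsilon/2\}$ from both and identify the shells $\epsilon/2<|x|<2\epsilon$ by
\[[t,x]\longmapsto[t,\epsilon^2x/|x|^2].\]
For $\ell=r$ this is a \textit{connected sum at fixed points}, and for $\ell=0$ it is a \textit{surgery along regular orbits}. The identification preserves $\arg$, so the result again has an angle. Its orbit space is the connected sum of $Q$ and $Q'$, at corner points or at interior points respectively. The next lemma shows that these operations do not leave the class of polar actions.

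\begin{lem}\label{converse}
An action with an angle is polar for some invariant metric.
\end{lem}

\begin{proof}
A splitting $\T=\U(1)^\ell\times\T'$ identifies an adapted tube with $B\times\T'$. For a flat product metric, the level sets of $\varphi$ are perpendicular to the orbits. This remains true when we patch these metrics by an invariant partition of unity. The closure of $\{\varphi^2=1\}$ is a compact submanifold, given in $B\times\T'$ by $z\in\RR^\ell$ and $t^2=1$. By continuity it is perpendicular to the orbits. Its component containing $\varphi^{-1}(1)\cong Q^\circ$ maps onto $Q$, and so is a section.
\end{proof}

\section{Examples of polar actions}\label{sec2}

On each of the manifolds $\Sph^4\times\Sph^1$, $\Sph^5$ and $\Sph^3\times\Sph^3$ of the Main Example, a torus rotates certain complex coordinates $z_j$ independently and fixes the remaining real coordinates $y_i$. The map $(z_j/|z_j|)_j$ is an angle. To find an adapted tube at a point $p$, solve the equation of each sphere for one $|z_j|$ or $y_i$ that is non-zero at $p$. The coordinates of the tube are then the $z_j$ that vanish at $p$, the arguments of the other $z_j$, and the remaining moduli and $y_i$, shifted so as to vanish at $p$.

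The angle on $\Sph^3\times\Sph^3$ descends to $\Sph^3\times_k\Sph^2$. Indeed, $L$ meets each isotropy group $K$ trivially, so the quotient of an adapted tube $\U(1)^3\times_KB$ by $L$ is the standard tube $\T\times_KB$.

The orbit spaces and labels can be read from the equations of the spheres:
\begin{enumerate}
\item For $\Sph^4\times\Sph^1$ we get the ball $\DD^3$, with one facet labelled $a$.
\item For $\Sph^5$ we get the lens $\{(s_1,y)\in\RR\times\RR^2: 0\leq s_1\leq 1-|y|^2\}$. Its two facets are labelled $a$ and $b$ and are separated by a circle.
\item For $\Sph^3\times_k\Sph^2$ we get the cylinder $[0,1]\times\DD^2$, with coordinates $(|z_1|^2,z_4)$. Its bottom, side and top are labelled $a$, $b$ and $a+kb$.
\end{enumerate}

\section{Torus actions in dimension five}\label{sec3}

Now let $r=2$ and $n=5$. Call $M$ \textit{admissible} if it has an angle and $Q$ is simply-connected. The three examples are admissible, and by van Kampen's theorem both surgeries preserve admissibility.

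For admissible $M$ we have $H_2(Q,\partial Q)\cong H^1(Q)=0$ and $H_1(Q)=0$. Hence $H_1(\partial Q)=0$, and $\partial Q$ is a union of $2$-spheres. The corner set $\Gamma=\pi(M_2)$ consists of disjoint circles in these spheres. Following \cite{Go}, form a graph with a labelled vertex for each facet and an edge for each circle, joining the facets on its two sides. By the Jordan curve theorem this graph is a forest, with one tree for each sphere. Labels of adjacent vertices form a basis of $\Lambda$, because $\T=\U(1)^2$ in an adapted tube at a fixed point.

\begin{lem}\label{forest}
Admissible manifolds with isomorphic labelled forests are equivariantly diffeomorphic.
\end{lem}

\begin{proof}
By Lemma~\ref{lift} it suffices to realize the isomorphism by a diffeomorphism $Q\to Q'$. We use the standard facts on discs, collars and corners found in \cite[Chapter~2]{Wa}. Each corner circle has a neighborhood that is its product with a quadrant. Doubling the polar angle in the quadrant turns $Q$ and $Q'$ into manifolds $P$ and $P'$ with smooth boundary, which we orient.

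By Perelman's solution of the Poincar\'e conjecture, every closed simply-connected $3$-manifold is diffeomorphic to $\Sph^3$ \cite{MT}. Capping off the boundary spheres, we see that $P$ and $P'$ are complements of equally many disjoint balls in $\Sph^3$. The disc theorem gives an orientation-preserving diffeomorphism $g\colon P\to P'$ that matches the boundary spheres as the isomorphism prescribes.

There is also an orientation-preserving diffeomorphism $f\colon(\partial P,\Gamma)\to(\partial P',\Gamma')$ inducing the isomorphism. Define it first on annuli around the circles, respecting orientations and sides. It extends over the remaining pieces, since corresponding pieces are spheres with equally many holes.

Every orientation-preserving diffeomorphism of $\Sph^2$ is isotopic to the identity \cite{Sm1}. So we may change $g$ in a collar until it equals $f$ on the boundary. By uniqueness of tubular neighborhoods and collars, we may further arrange that $g(x,v)=(f(x),v)$ near $\Gamma$, in the product neighborhoods chosen above. Such a map is also a diffeomorphism $Q\to Q'$.
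\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
By Proposition~\ref{angle} and \eqref{pi1}, $M$ is admissible and its forest is not empty. By Lemma~\ref{forest}, it is enough to obtain the same labelled forest from the Main Example by surgeries. A surgery along regular orbits takes the disjoint union of two forests, so we need only realize each tree.

Trees with one or two vertices are realized by $\Sph^4\times\Sph^1$ and $\Sph^5$. In a larger tree choose a leaf, its neighbor, and another neighbor of the latter, with labels $c$, $b$ and $a$ respectively. Both $(a,b)$ and $(c,b)$ are bases of $\Lambda$, so $\pm c=a+kb$ for some $k\in\ZZ$. Thus $\Sph^3\times_k\Sph^2$ realizes the path formed by these three vertices. By induction, some $M'$ realizes the tree without the leaf.

Take the connected sum of $M'$ and $\Sph^3\times_k\Sph^2$ at fixed points over the corner circles that correspond to the edge from $a$ to $b$. This merges the two circles, the two adjoining facets labelled $a$, and the two adjoining facets labelled $b$. Its only effect on the tree of $M'$ is to restore the leaf.
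\end{proof}

\begin{rem}\label{poincare}
Theorem~\ref{thm1} implies the Poincar\'e conjecture. Let $Y$ be a closed simply-connected $3$-manifold, and join $Y\times\T$ to $\Sph^5$ by a surgery along regular orbits. The result is polar by Lemma~\ref{converse} and simply-connected by \eqref{pi1}, and its orbit space is $Y$ minus a ball. The orbit space of any manifold built as in Theorem~\ref{thm1} is $\Sph^3$ minus some balls. Hence $Y\cong\Sph^3$.
\end{rem}

\section{Diffeomorphism types}\label{sec4}

The following computation holds in every dimension and rank. Coefficients are integral.

\begin{prop}\label{H2}
If $M$ is simply-connected and has an angle, and $Q$ has $m$ facets, then
\[H_2(M)\cong H_2(Q)\oplus\ZZ^{m-r}.\]
\end{prop}

\begin{proof}
By \eqref{pi1}, $Q$ is simply-connected and the labels generate $\Lambda$. The open set $W=M_0\cup M_1$ has the same homology as $M$ in degrees at most two, since its complement has codimension at least four. The closed submanifold $M_1\subset W$ has codimension two and $m$ components, each with normal bundle oriented by its isotropy circle. So $H_2(W,M_0)\cong\ZZ^m$ by the Thom isomorphism. Using \eqref{product} and the K\"unneth formula, the exact sequence of $(W,M_0)$ becomes
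\[H_2(Q)\oplus H_2(\T)\xrightarrow{\ i\ }H_2(M)\longrightarrow\ZZ^m\longrightarrow\Lambda\longrightarrow0 .\]
Hence the cokernel of $i$ is free of rank $m-r$.

The group $H_2(\T)=\bigwedge^2\Lambda$ is generated by the classes $a_F\wedge b$ with $b\in\Lambda$. Each of them vanishes in $M$: if we move the orbit along a path to $\pi^{-1}(F)$, the circle $a_F$ collapses, and the map of a $2$-torus representing the class factors through a circle. On the other hand $\pi_*\circ i$ is the identity on $H_2(Q)$. So the image of $i$ is isomorphic to $H_2(Q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Divide by the kernel of the action, and apply Propositions~\ref{angle} and~\ref{H2}. The orbit space is a compact simply-connected manifold with boundary, of dimension $q\leq4$. By duality and universal coefficients, the torsion of $H_2(Q)\cong H^{q-2}(Q,\partial Q)$ is that of $H_{q-3}(Q,\partial Q)$. This group is free: that is clear for $q\leq3$, and for $q=4$ it embeds in $H_0(\partial Q)$. Thus $H_2(M)\cong\ZZ^\beta$ for some $\beta$.

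By Smale and Barden \cite{Sm2,Ba}, a closed simply-connected $5$-manifold with second homology $\ZZ^\beta$ is diffeomorphic to $\#_\beta(\Sph^3\times\Sph^2)$ if it is spin, the empty sum being $\Sph^5$, and to $(\Sph^3\tilde\times\Sph^2)\,\#_{\beta-1}(\Sph^3\times\Sph^2)$ otherwise.
\end{proof}

\end{document}
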